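\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
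\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\title[Mukai pairs of dimension $4$ and rank $2$]{Mukai pairs of dimension $4$ and rank $2$\\ via the Hilbert polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kanemitsu's classification of indecomposable ample bundles $\sE$ of rank two with $c_1(\sE)=c_1(X)$ on Fano $4$-folds $X$ of Picard number one.
The pair is recovered from the symmetries of the Hilbert polynomial of $\bP(\sE)$.
No classification of Fano $4$-folds, Fano $5$-folds or Fano bundles is used.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
A \emph{Mukai pair} $(X,\sE)$ consists of a complex Fano manifold $X$ and an ample vector bundle $\sE$ on it such that $c_1(\sE)=c_1(X)$.
Mukai \cite{Muk88} proposed these pairs as a generalization of Fano manifolds of large index, with the rank of $\sE$ in the role of the index.
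For $\rank\sE=\dim X-2$ and $\dim X\geq5$, they were classified by Kanemitsu \cite{Kan19a}.

In dimension $4$ and rank $2$, the problem is to classify ruled Fano $5$-folds of index two.
Novelli and Occhetta \cite{NO07} solved it for $\rho_X\geq2$.
For $\rho_X=1$, their list contains the two pairs below, but it leaves open the case where $X$ has index one.
Kanemitsu, who also questioned a step of their argument for higher index, settled the case $\rho_X=1$ by an independent method.
Our aim is to give a simpler proof of his theorem.

\begin{theorem}[{Kanemitsu \cite{Kan19b}}]\label{thm:main}
Let $X$ be a Fano $4$-fold with $\rho_X=1$, and $\sE$ an indecomposable ample bundle of rank two on $X$ with $c_1(\sE)=c_1(X)$.
Then, up to isomorphism, $(X,\sE)$ is one of the following:
\begin{enumerate}
\item $(V_4,p^*\sS^*_{\bQ^4}(1))$, where $p\colon V_4\to\bQ^4$ is a double cover of the smooth quadric $4$-fold with smooth branch divisor in $|\cO_{\bQ^4}(2)|$, and $\sS_{\bQ^4}$ is a spinor bundle.
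\item $(V_5,\sS^*_{V_5}(1))$, where $V_5$ is a general codimension two linear section of $\Gr(2,5)\subset\bP^9$, and $\sS_{V_5}$ is the universal subbundle restricted to $V_5$.
\end{enumerate}
\end{theorem}

\begin{remark}[Kanemitsu's proof]
The only earlier complete proof that we know is that of \cite{Kan19b}.
It first shows that minimal rational curves on $X$ have anticanonical degree three, using the characterizations of projective spaces and quadrics by length \cite{CMSB02,Miy04} and the classification of Fano bundles on them \cite{APW94}.
It then describes the second contraction of $\bP(\sE)$ by the structure theorems of \cite{ABW93,AW93}, and discards two cases by the classifications in \cite{CO08,Wat14}.
Quadric bundles and B\u anic\u a scrolls remain.
They are analyzed separately, and their bases are identified by a theorem on images of toric varieties \cite{OW02}.
We use none of these results, and no statement from \cite{Kan19a,Kan19b,NO07}.
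\end{remark}

\subsection{}
Our proof is based on the function $P(M)=\chi(\bP(\sE),M-\xi)$, where $\xi$ is the tautological divisor.
It is a polynomial of degree five in two variables.
Serre duality on $\bP(\sE)$ and on $X$ gives it two symmetries, and Le Potier's vanishing theorem gives it an extra zero.
If the second contraction is of fiber type, then these facts determine $P$ up to two coefficients, once the nef cone is known.
Serre duality on the base of the contraction then leaves only the polynomials of the two pairs in Theorem~\ref{thm:main}.

Section~\ref{sect:pre} states the general theorems that we use.
Section~\ref{sect:second} bounds the fibers of the second contraction, and Section~\ref{sect:P} establishes the properties of $P$.
Birational contractions are excluded in Section~\ref{sect:bir} by a divisibility argument, and Section~\ref{sect:fiber} treats contractions of fiber type.

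Several ideas come from earlier work.
From \cite{Kan19b} we keep the use of Bogomolov's inequality against fibers of dimension at least three, and the final passage to a Grassmannian.
Riemann--Roch is also used there, after the base has been identified.
Proposition~\ref{prop:fibers}~\ref{it:tau}, and the comparison of the nef cone with a destabilizing section, go back to Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS14}.
The reflection symmetry of the Euler characteristic on a $\bP^1$-fibration is a key tool of \cite{OSWW17}.
The Serre involution of the Hilbert polynomial and the linear factors caused by a fibration are studied in \cite{BLS10}.
Le Potier's theorem is a standard tool for Fano bundles (cf.\ \cite{APW94}).

\begin{setting}\label{set}
The pair $(X,\sE)$ satisfies the hypotheses of Theorem~\ref{thm:main}, and:
\begin{itemize}
\item $H$ is the ample generator of $\Pic(X)$, and $A\coloneqq-K_X=rH$.
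\item $\pi\colon W=\bP(\sE)\to X$ is the bundle of rank one quotients, $f$ is a fiber of $\pi$, and $\xi$ is the tautological divisor. Thus $-K_W=2\xi$, and $W$ is a Fano $5$-fold with $\rho_W=2$.
\item $\varphi\colon W\to Y$ is the contraction of the extremal ray $R$ not containing $[f]$.
\item $\eta\coloneqq-K_{W/X}=2\xi-A$ and $\varDelta\coloneqq c_1(\sE)^2-4c_2(\sE)$. The Grothendieck relation reads $\eta^2=\varDelta$.
\end{itemize}
\end{setting}

\begin{convention}
We omit $\pi^*$ from the notation for classes pulled back from $X$.
A product of such classes of total codimension four, when written as a number, is computed on $X$.
\end{convention}

\section{Preliminaries: vanishing theorems and contractions}\label{sect:pre}

We freely use Riemann--Roch, Serre duality, Kodaira vanishing and the simple connectedness of Fano manifolds.
In the next three theorems, $M$ is a smooth complex projective variety.

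\begin{theorem}[Vanishing theorems]\label{thm:van}
\hfill
\begin{enumerate}
\item\label{it:LP} \textup{(Le Potier \cite[Theorem~7.3.5]{Laz04})}
If $\sF$ is an ample bundle on $M$, then $H^i(M,\omega_M\otimes\sF)=0$ for $i\geq\rank\sF$.
\item\label{it:KV} \textup{(Kawamata--Viehweg \cite[Theorem~1-2-3]{KMM87})}
If $\psi\colon M\to M'$ is a birational morphism of projective varieties and $G$ is a divisor with $G-K_M$ $\psi$-nef, then $R^i\psi_*\cO(G)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Elementary contractions]\label{thm:contr}
Let $\psi\colon M\to M'$ be the contraction of a $K_M$-negative extremal ray $R$.
\begin{enumerate}
\item\label{it:basic} \textup{(\cite[Theorem~3.7]{KM98}, \cite[Theorem~1-2-3]{KMM87}, \cite[Theorem~7.1]{Kol86})}
We have $\psi_*\cO_M=\cO_{M'}$ and $R^i\psi_*\cO_M=0$ for $i>0$.
Line bundles of degree zero on $R$ are pulled back from $M'$.
The variety $M'$ has rational singularities, so it is normal and Cohen--Macaulay.
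\item\label{it:div} \textup{(\cite[Proposition~2.5, Lemma~3.39]{KM98})}
If $\Exc(\psi)$ has codimension one, then it is a prime divisor, and it is negative on $R$.
\item\label{it:IW} \textup{(Ionescu--Wi\'sniewski \cite[Theorem~1.1]{Wis91})}
Let $C$ be a rational curve of least anticanonical degree with $[C]\in R$.
Every nontrivial fiber $F$ of $\psi$ satisfies
\[
\dim\Exc(\psi)+\dim F\geq\dim M-K_M\cdot C-1.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{Bogomolov's inequality \cite[Theorem~7.3.1]{HL10}}]\label{thm:Bog}
If a bundle $\sF$ of rank two on $M$ is slope semistable for an ample divisor $G$, then
\[
(c_1(\sF)^2-4c_2(\sF))\cdot G^{\dim M-2}\leq0.
\]
\end{theorem}

\begin{theorem}[{Kobayashi--Ochiai \cite[Theorem~1.1]{KO73}}]\label{thm:KO}
Let $G$ be an ample Cartier divisor on a projective variety $V$ of dimension $n$.
If $G^n=1$ and $h^0(G)\geq n+1$, then $(V,\cO(G))\simeq(\bP^n,\cO(1))$.
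\end{theorem}

We also need one consequence of the Hodge--Riemann relations.

\begin{lemma}\label{lem:HR}
In Setting~\ref{set}, we have $\eta^5=2\varDelta^2\geq0$.
\end{lemma}

\begin{proof}
The equality follows from $\eta^2=\varDelta$ and $\eta\cdot f=2$.
Write $\varDelta=\lambda H^2+\varDelta_0$ with $\lambda\in\bR$ and $\varDelta_0\cdot H^2=0$.
Since $H$ spans $H^2(X,\bR)$, Poincar\'e duality gives $\varDelta_0\cdot H=0$.
Thus $\varDelta_0$ is a real primitive $(2,2)$-class, and so $\varDelta_0^2\geq0$.
Hence $\varDelta^2=\lambda^2H^4+\varDelta_0^2\geq0$.
\end{proof}

\section{Fibers of the second contraction}\label{sect:second}

From now on we work in Setting~\ref{set}.
By Kodaira vanishing, $H^1(X,\cO(k))=0$ for all $k\in\bZ$.
As $\sE$ is indecomposable, it is therefore not an extension of two line bundles; equivalently, $\pi$ has no section.
Note also that $\pi$ is finite on each fiber of $\varphi$.

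Let $\tau$ be the rational number for which $\eta+\tau A$ has degree zero on $R$.
This class is the pull-back of an ample class on $Y$, and in particular it is nef.

\begin{proposition}[Bound for the fibers]\label{prop:fibers}
\hfill
\begin{enumerate}
\item\label{it:tau} $\tau>0$.
\item\label{it:dim} Every fiber of $\varphi$ has dimension at most two.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:tau}
For an irreducible curve $\Gamma\subset X$, we have
\[
0\leq(\eta+\tau A)^2\cdot\pi^{-1}(\Gamma)=4\tau A\cdot\Gamma,
\]
so $\tau\geq0$.
Suppose that $\tau=0$.
Then $\varphi(\pi^{-1}(\Gamma))$ is an irreducible curve, so all the fibers of $\pi$ over $\Gamma$ have the same image in $Y$.
Any two points of $X$ lie on an irreducible curve, and hence $Y$ is a curve.
A general fiber $F$ of $\varphi$ is then a smooth connected $4$-fold, finite over $X$, with $K_F-\pi^*K_X|_F=-\eta|_F\equiv0$.
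So $F\to X$ is \'etale.
Since $X$ is simply connected, $F$ is a section of $\pi$, a contradiction.

\ref{it:dim}
Suppose that a fiber contains a subvariety $T$ of dimension three.
Then $\pi_*[T]\equiv kA$ with $k>0$, and $\eta\equiv-\tau A$ on $T$.
Hence $k\varDelta\cdot A^2=\eta^2\cdot A\cdot T=k\tau^2A^4$, that is,
\[
\varDelta\cdot A^2=\tau^2A^4>0.
\]
By Theorem~\ref{thm:Bog}, there is a saturated invertible subsheaf $\cO(G)\subset\sE$ with $2G-A\equiv\sigma A$ and $\sigma>0$.
The corresponding section of $\sE(-G)$ vanishes on a scheme $Z$ of codimension two, which is nonempty since $\sE$ is not an extension of line bundles.
Thus
\[
0<4Z\cdot A^2=(\sigma^2A^2-\varDelta)\cdot A^2=(\sigma^2-\tau^2)A^4,
\]
and $\sigma>\tau$.
But $\eta-\sigma A\equiv2(\xi-G)$ is effective, so
\[
0\leq(\eta-\sigma A)\cdot(\eta+\tau A)\cdot A^3=2(\tau-\sigma)A^4.
\]
This is a contradiction.
\end{proof}

\begin{corollary}[Type of the contraction]\label{cor:type}
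There is a curve $C$ with $[C]\in R$ and $\xi\cdot C=1$.
If $\varphi$ is birational, then $\Exc(\varphi)$ is a prime divisor and its image is a surface.
\end{corollary}

\begin{proof}
For $C$ and $F$ as in Theorem~\ref{thm:contr}~\ref{it:IW}, we have
\[
7\geq\dim\Exc(\varphi)+\dim F\geq4+2\xi\cdot C.
\]
So $\xi\cdot C=1$.
If $\dim\Exc(\varphi)\leq4$, then $\dim\Exc(\varphi)=4$ and $\dim F=2$, and Theorem~\ref{thm:contr}~\ref{it:div} applies.
\end{proof}

\begin{notation}[$a$, $\mu$, $h$, $\ell$, $L$]
Set
\[
a\coloneqq H\cdot C,\qquad \mu\coloneqq-\eta\cdot C=ar-2,\qquad h\coloneqq H/a,\qquad \ell\coloneqq\xi-h.
\]
Both $a$ and $\mu=\tau A\cdot C$ are positive integers.
The nef rational classes $h$, $\ell$ form the basis dual to $C$, $f$, and
\[
\xi=h+\ell,\qquad \eta=-\mu h+2\ell.
\]
The divisor $L\coloneqq a\ell=a\xi-H$ generates the group of divisor classes of degree zero on $C$.
Hence $L=\varphi^*H_Y$, where $H_Y$ is an ample generator of $\Pic(Y)$.
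\end{notation}

\section{Symmetries of the Hilbert polynomial}\label{sect:P}

By Riemann--Roch, there is a polynomial $P(x,y)$, whose part of top degree is $(xh+y\ell)^5/120$, such that
\[
P(x,y)=\chi(W,M-\xi)\quad\text{whenever } M=xh+y\ell\in\Pic(W).
\]
We also write $P(M)$ for this value.

\begin{proposition}[Symmetries and special values]\label{prop:P}
\hfill
\begin{enumerate}
\item\label{P:odd} $P(-x,-y)=-P(x,y)$.
\item\label{P:refl} $P(-x-\mu y,y)=P(x,y)$.
\item\label{P:val} $P(x,0)=0$ and $P(1,1)=1$.
\item\label{P:LP} $P(-\mu,2)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K_W=-2\xi$, \ref{P:odd} is Serre duality on $W$.

Let $M=y\xi+G$ with $y\in\bZ_{>0}$ and $G\in\Pic(X)$.
As $\sE^*\simeq\sE(-A)$, Serre duality on $X$ gives
\[
P(M)=\chi\bigl(X,(\Sym^{y-1}\sE)(G)\bigr)=\chi\bigl(X,(\Sym^{y-1}\sE)(-yA-G)\bigr)=P(y\eta-M).
\]
Such classes $M$ are Zariski dense in the plane, and \ref{P:refl} follows.

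Putting $y=0$ in \ref{P:odd} and \ref{P:refl}, we get $P(x,0)=0$.
Also $P(1,1)=\chi(\cO_W)=1$.

Finally, $P(-\mu,2)=P(\eta)=\chi(X,\omega_X\otimes\sE)$.
By Theorem~\ref{thm:van}~\ref{it:LP}, we have $h^i(\omega_X\otimes\sE)=0$ for $i\geq2$.
Moreover $h^i(\omega_X\otimes\sE)=h^{4-i}(\sE^*)=h^{4-i}(\omega_X\otimes\sE)$.
So all of these numbers vanish, which proves \ref{P:LP}.
\end{proof}

\section{Case: $\varphi$ is birational}\label{sect:bir}

\begin{theorem}\label{thm:bir}
The contraction $\varphi$ is not birational.
\end{theorem}

Throughout this section we assume the contrary.
By Corollary~\ref{cor:type}, $\varphi$ contracts a prime divisor $D$ onto a surface $S$.
Let $F$ be a general scheme-theoretic fiber of $D\to S$, and set $\nu\coloneqq D\cdot f$.

\begin{lemma}[Class of $D$]\label{lem:D}
We have $\xi^2\cdot F=1$ and $D\equiv\nu\ell-h$.
Moreover $\nu\geq1$, the integer $a$ divides $\nu+1$, and
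\begin{equation}\label{eq:shift}
P(0,y)=P(1,y-\nu).
\end{equation}
\end{lemma}

\begin{proof}
Set $e\coloneqq-D\cdot C>0$.
For $k\geq-2$, Theorem~\ref{thm:van}~\ref{it:KV} applies to the first two terms of
\[
0\to\cO_W(k\xi-D)\to\cO_W(k\xi)\to\cO_D(k\xi)\to0.
\]
Therefore $R^i\varphi_*\cO_D(k\xi)=0$ for $i>0$, and $\varphi_*\cO_D=\cO_S$.
For $k<0$ we also have $\varphi_*\cO_D(k\xi)=0$, since contracted curves cover $D$.
By generic flatness, $\chi(\cO_F(k\xi))$ takes the values $0,0,1$ at $k=-2,-1,0$.
Hence
\[
\chi(\cO_F(k\xi))=(k+1)(k+2)/2,
\]
and $\xi^2\cdot F=1$.
The scheme $F$ is a local complete intersection with $\omega_F\simeq\cO_F(K_W+D)\simeq\cO_F(-(2+e)\xi)$.
By Serre duality, the above polynomial is invariant under $k\mapsto-2-e-k$.
Thus $e=1$, that is, $D\equiv\nu\ell-h$.

As $D$ is effective, $\nu\geq1$.
The divisor $D+\xi\equiv(\nu+1)\ell$ is an integral multiple of $L=a\ell$, so $a$ divides $\nu+1$.
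Finally, all direct images of $\cO_D(-\xi)$ vanish, so $\chi(\cO_D(tL-\xi))=0$ for all $t\in\bZ$.
This says that $P(tL)=P(tL-D)$, which gives \eqref{eq:shift}.
\end{proof}

\begin{lemma}[Divisibility]\label{lem:N}
$\mu\nu=2$.
\end{lemma}

\begin{proof}
Set $N\coloneqq\mu\nu$ and $c\coloneqq c_2(\sE)-(\mu+1)h^2$.
The Grothendieck relation becomes $\ell^2=\mu h\ell-c$, so
\[
\pi_*\ell^2=\mu h,\qquad\pi_*\ell^3=\mu^2h^2-c,\qquad\pi_*\ell^4=\mu^3h^3-2\mu hc.
\]
We compute the self-intersection of the integral cycle $\gamma\coloneqq\pi_*[F]$.
Since $\ell|_F\equiv0$ and $c=\ell(\mu h-\ell)$, we have $\gamma\cdot h^2=1$ and $\gamma\cdot c=0$.
Since $S$ is a surface, $D\cdot\ell^3\cdot h=0$ and $D\cdot\ell^2\equiv\delta[F]$ for some $\delta>0$.
Pushed forward to $X$, these two relations read
\[
(2N-1)\,c\cdot h^2=\mu^2(N-1)h^4,\qquad\delta\gamma\equiv\mu(N-1)h^2-\nu c.
\]
Intersecting the second with $h^2$ and with $\gamma$, and using the first, we obtain
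\[
\delta=\frac{\mu(N-1)^2}{2N-1}h^4,\qquad\delta\gamma^2=\mu(N-1).
\]
Thus $N\geq2$, and eliminating $\delta$ gives an equality of integers
\[
(N-1)(\gamma^2)(H^4)=(2N-1)a^4.
\]
Modulo $a$ we have $\mu\equiv-2$ and $\nu\equiv-1$, so $N-1\equiv1$.
Hence $N-1$ is coprime to both $a$ and $2N-1$, and so $N-1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
By Lemma~\ref{lem:N}, $(\mu,\nu)=(1,2)$ or $(2,1)$.

In the first case $D\sim\eta$.
So $D$ is defined by a section of $(\Sym^2\sE)\otimes\det\sE^*$, whose discriminant lies in $H^0(\cO_X)=\bC$.
This constant is nonzero, because $D$ is reduced and hence generically \'etale over $X$.
Thus $D\to X$ is a connected \'etale double cover, which is impossible.

In the second case, consider the odd polynomial $g(y)\coloneqq P(0,y)$, which equals $P(1,y-1)$ by \eqref{eq:shift}.
Proposition~\ref{prop:P} gives $g(1)=0$, $g(2)=1$ and
\[
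g(\tfrac12)=P(1,-\tfrac12)=P(0,-\tfrac12)=-g(\tfrac12).
\]
As $\deg g\leq5$, it follows that $g(y)=\frac{2}{45}y(y^2-1)(y^2-\frac14)$.
Hence $\ell^5=16/3$, and $(D+\xi)^5=(2\ell)^5=512/3$ is not an integer.
This is a contradiction.
\end{proof}

\section{Case: $\varphi$ is of fiber type}\label{sect:fiber}

We now know that $n\coloneqq\dim Y\leq4$.
The following standard fact is all that we need about the singularities of $Y$.

\begin{lemma}\label{lem:Gor}
$Y$ is Gorenstein.
In particular, $K_Y\sim-r_YH_Y$ for an integer $r_Y$.
\end{lemma}

\begin{proof}
As $Y$ is normal and Cohen--Macaulay, it suffices to show that every prime divisor $B\subset Y$ is Cartier.
Choose a prime divisor $B'\subset W$ with $\varphi(B')=B$.
It misses a general fiber, so $B'\cdot C=0$.
By Theorem~\ref{thm:contr}~\ref{it:basic}, $B'$ is the pull-back of an effective Cartier divisor, necessarily of the form $kB$.
Since $B'$ is reduced and $Y$ is smooth at the generic point of $B$, we have $k=1$.
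\end{proof}

\begin{lemma}[Shape of $P$]\label{lem:shape}
We have
\begin{equation}\label{eq:shape}
P(x,y)=xy(x+\mu y)\bigl(\alpha(x^2+\mu xy+\mu^2)+\beta(y^2-4)\bigr),
\end{equation}
where $\alpha=h^4/24>0$ and $0\leq4\beta\leq\mu^2\alpha$.
\end{lemma}

\begin{proof}
For $t\in\bZ_{\geq0}$, the divisor $tL-\xi=K_W+(tL+\xi)$ has no higher cohomology by Kodaira vanishing.
It has no sections either, since it is negative on the contracted curves, which cover $W$.
So $P(0,y)=0$.
By Proposition~\ref{prop:P}, we can therefore write $P=xy(x+\mu y)Q$, where $Q$ is even, has degree at most two, and is invariant under $x\mapsto-x-\mu y$.
Thus $Q$ is a linear combination of $x(x+\mu y)$, $y^2$ and $1$.
Proposition~\ref{prop:P}~\ref{P:LP} gives $Q(-\mu,2)=0$, and \eqref{eq:shape} follows.

Comparing the terms of degree five with $(xh+y\ell)^5/120$, we find
\[
24\alpha=h^4,\qquad24\mu\beta=h\cdot\ell^4,\qquad240\mu^2(\mu^2\alpha-4\beta)=\eta^5.
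\]
The inequalities now follow from the nefness of $h$ and $\ell$, and from Lemma~\ref{lem:HR}.
\end{proof}

\begin{proposition}[Determination of the invariants]\label{prop:inv}
We have $a=1$, $r=3$ and $Y\simeq\bP^n$.
Moreover, one of the following holds:
\begin{enumerate}
\item $n=3$ and $H^4=4$.
\item $n=4$, $H^4=5$ and $h^0(X,H)=8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set
\[
q(y)\coloneqq P(1,y)=y(1+\mu y)\bigl(\beta y^2+\alpha\mu y+\alpha(1+\mu^2)-4\beta\bigr).
\]
By Theorem~\ref{thm:contr}~\ref{it:basic}, $\chi(Y,tH_Y)=\chi(W,tL)=q(at+1)$.
So $\deg q=n$, and Serre duality on $Y$ gives
\[
q(-\nu-y)=(-1)^nq(y),\quad\text{where now }\nu\coloneqq ar_Y-2\in\bZ.
\]
In particular, the roots of $q$ are symmetric about $-\nu/2$.

Suppose first that $\beta=0$.
Then $n=3$, and the roots are $0>-1/\mu>-\mu-1/\mu$.
Their symmetry means that $\nu=2/\mu=\mu+1/\mu$.
Hence $\mu=1$ and $\nu=2$.

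Suppose next that $\beta>0$, so that $n=4$.
Set $N\coloneqq\mu\nu\in\bZ$.
The sum of the roots is $-2\nu=-1/\mu-\mu\alpha/\beta$, and so
\begin{equation}\label{eq:sum}
2N-1=\mu^2\alpha/\beta\geq4.
\end{equation}
Thus $N\geq3$.
The roots $0$, $-1/\mu$ and their mirror images $-N/\mu$, $-(N-1)/\mu$ are therefore distinct, and the last two are the roots of the quadratic factor of $q$.
Taking their product and using \eqref{eq:sum}, we get
\[
N(N-1)=(2N-1)(1+\mu^2)-4\mu^2.
\]
This can be rewritten as
\[
(2N-5)(2N-1-4\mu^2)=1.
\]
Hence $N=3$ and $\mu=1$, so that $\nu=3$ and $\alpha=5\beta$.

In both cases $ar=\mu+2=3$, while $ar_Y=\nu+2$ is $4$ or $5$.
So $a=1$ and $r=3$.
The roots of $q$ are $0,-1,\dots,-(n-1)$, and $q(1)=1$.
Therefore $\chi(Y,tH_Y)=\binom{t+n}{n}$.
It follows that $H_Y^n=1$ and, by Kodaira vanishing on $W$, that $h^0(H_Y)=h^0(L)=n+1$.
Theorem~\ref{thm:KO} gives $Y\simeq\bP^n$.

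Finally, $1=q(1)=6(\alpha-\beta)$.
So $(24\alpha,24\beta)=(4,0)$ if $n=3$, and $(24\alpha,24\beta)=(5,1)$ if $n=4$.
It remains to note that $H^4=24\alpha$ and $h^0(X,H)=P(2,1)=6(7\alpha-3\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inv}, the tautological divisor $L=\xi-H$ of $\sE(-1)$ is the pull-back of a hyperplane of $\bP^n$.
So $\sE(-1)$ is generated by $n+1$ sections, and we obtain a morphism
\[
j\colon X\to\Gr(2,n+1)\quad\text{with}\quad j^*\sS^*\simeq\sE(-1),
\]
where $\sS$ is the universal subbundle.
As $r=3$, we have $j^*\cO(1)\simeq\cO(H)$.
Thus $j$ is finite and $\sE\simeq j^*(\sS^*(1))$.

\smallskip
\emph{The case $n=3$.}
Here $\Gr(2,4)=\bQ^4$ and $\sS$ is a spinor bundle.
Since $H^4=4$, the morphism $j$ is a double cover.
Its branch divisor is smooth because $X$ is, and it lies in $|\cO_{\bQ^4}(2)|$ because $K_X-j^*K_{\bQ^4}\sim H$.
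This is the first pair of the theorem.

\smallskip
\emph{The case $n=4$.}
Since $h^0(X,H)=8$, the image $j(X)$ lies in the intersection $V$ of $\Gr(2,5)\subset\bP^9$ with two distinct hyperplanes.
Every hyperplane section of $\Gr(2,5)$ is integral, as $\cO(1)$ generates the Picard group.
So $V$ is a complete intersection in $\Gr(2,5)$, of dimension four and degree five.
We have $\deg j\cdot\deg j(X)=5$, and $\Gr(2,5)$ contains no linear $\bP^4$.
Hence $j$ is birational onto its image, which has degree five.
It follows that $V$ is irreducible and generically reduced.
Being Cohen--Macaulay, it is reduced, and $V=j(X)$.

The quartic polynomials $\chi(\cO_X(t))$ and $\chi(\cO_V(t))$ both have leading coefficient $5/24$, and both take the values $1,0,0,1$ at $t=0,-1,-2,-3$.
For $X$ this follows from Kodaira vanishing and Serre duality.
For $V$ it follows from the same theorems on $\Gr(2,5)$, whose canonical bundle is $\cO(-5)$, and from the Koszul resolution.
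So the two polynomials coincide, and the inclusion $\cO_V\subset j_*\cO_X$ is an equality.
Thus $j\colon X\to V$ is an isomorphism.

It remains to see that the smooth section $V$ is equivalent to a general one.
It is cut out by a pencil of alternating forms on $\bC^5$.
A form $\omega$ of rank two defines a hyperplane section that is singular along the plane $\Gr(2,\ker\omega)$, and this plane meets every other hyperplane.
As $V$ is smooth, all nonzero forms of the pencil have rank four.
By Kronecker's normal form, such pencils constitute a single dense $\GL_5$-orbit (see \cite{PV99}).
Since $\sS$ is homogeneous, $(X,\sE)\simeq(V_5,\sS^*_{V_5}(1))$.
\end{proof}

\end{document}
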